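\documentclass[a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{Lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\def\R{\mathbb R}
\def\W{\mathcal W}
\def\M{\mathcal M^1_\delta(\Omega)}
\def\PP{\mathcal P}
\def\eps{\varepsilon}
\begin{document}

\title{Doubly nonlinear equation involving $p(x)$-homogeneous operators: uniqueness for all exponents and the optimal range of global positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study nonnegative solutions of
\[
\frac{q}{2q-1}\partial_t(v^{2q-1})-\nabla\cdot a(x,\nabla v)=f(x,v)+h(t,x)v^{q-1}\quad\mbox{in }(0,T)\times\Omega,
\]
with zero boundary values and an initial datum comparable to the distance to $\partial\Omega$. The field $a$ derives from a $p(x)$-homogeneous potential. Arora, Giacomoni and Warnault obtained a unique global positive solution for $1<q<\min p$. We prove that, for every $q>1$, the solution is unique and obeys a comparison principle until it vanishes identically. It never vanishes if $q<\max p$, and this bound is optimal. We also remove three auxiliary hypotheses on $a$, $f$ and $h$. The $L^2$-contraction behind the earlier uniqueness proofs is shown to hold exactly when $q\le\min p$. Beyond this value we use a gradient estimate near the boundary instead.

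\medskip
\noindent\textbf{Key words:} Doubly nonlinear equation, variable exponent, comparison principle, boundary regularity, extinction.
\end{abstract}

\section{Introduction and main results}

Parabolic equations that are nonlinear both in the time derivative and in the gradient describe the filtration of a non-Newtonian gas through a porous medium. Their prototype is $\partial_t(v^k)=\Delta_pv$, and a variable exponent $p(x)$ accounts for a constitutive law that changes from point to point. For such Doubly Nonlinear Equations (D.N.E.), uniqueness is usually derived from an $L^1$-contraction; see Otto \cite{Otto} and, for time-dependent boundary values, \cite{ALP,AP}. This method allows sources that are Lipschitz functions of $v^k$. We are concerned with a problem whose source is not of this kind:
\begin{equation}\label{E}\tag{E}
\left\{\begin{aligned}
v^{q-1}\partial_t(v^q)-\nabla\cdot a(x,\nabla v)&=f(x,v)+h(t,x)v^{q-1}&&\mbox{in }Q_T=(0,T)\times\Omega;\\
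v&\ge0&&\mbox{in }Q_T;\\
v&=0&&\mbox{on }(0,T)\times\partial\Omega;\\
v(0,\cdot)&=v_0&&\mbox{in }\Omega.
\end{aligned}\right.
\end{equation}
Here $q>1$, $T>0$, and $\Omega\subset\R^N$, $N\ge1$, is open, bounded, connected and smooth. The exponent $p\in C^1(\overline\Omega)$ has minimum $p_->1$ and maximum $p_+$. The field is $a=\frac1{p(x)}\nabla_\xi A$, where $A:\Omega\times\R^N\to[0,\infty)$ is continuous, and differentiable in $\xi$. Throughout the paper we assume that $0\le h\in L^\infty(Q_T)$, together with the following conditions from \cite{AGW}.
\begin{itemize}
\item[$(A_0)$] $A(x,s\xi)=s^{p(x)}A(x,\xi)$ for $s\ge0$.
\item[$(A_1)$] $a$ is continuous, $a(x,0)=0$, and on $\{\xi\ne0\}$ it is $C^1$ with
\[D_\xi a(x,\xi)\eta\cdot\eta\ge c|\xi|^{p(x)-2}|\eta|^2,\qquad|D_\xi a(x,\xi)|\le C|\xi|^{p(x)-2}.\]
\item[$(A_2)$] $|D_xa(x,\xi)|\le C|\xi|^{p(x)-1}(1+|\ln|\xi||)$ for $\xi\neq0$.
\item[$(f_0)$] $f\in C(\overline\Omega\times[0,\infty))$, $f(\cdot,0)=0$, and $f>0$ on $\Omega\times(0,\infty)$.
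\item[$(f_1)$] $f(x,s)/s^{q-1}$ is nonincreasing in $s>0$.
\end{itemize}
As is well known, $(A_0)$ and $(A_1)$ imply $c|\xi|^{p(x)}\le A(x,\xi)=a(x,\xi)\cdot\xi\le C|\xi|^{p(x)}$ and
\begin{equation}\label{mon}
\begin{aligned}
(a(x,\xi)-a(x,\eta))\cdot(\xi-\eta)&\ge c(|\xi|+|\eta|)^{p(x)-2}|\xi-\eta|^2,\\
|a(x,\xi)-a(x,\eta)|&\le C(|\xi|+|\eta|)^{p(x)-2}|\xi-\eta|.
\end{aligned}
\end{equation}
We write $\W=W_0^{1,p(x)}(\Omega)$ (see \cite{DHHR}) and $\delta(x)=\dist(x,\partial\Omega)$. The cone $\M$ consists of the measurable functions lying between two positive multiples of $\delta$.

\begin{define}\label{def}
A \emph{weak solution} of \eqref{E} is a nonnegative $v\in L^\infty(0,T;\W)\cap L^\infty(Q_T)$ with $\partial_t(v^q)\in L^2(Q_T)$ and $v(0)=v_0$ such that, for a.e.\ $t$ and all $\phi\in\W\cap L^2(\Omega)$,
\[
\int_\Omega v^{q-1}\partial_t(v^q)\phi+\int_\Omega a(x,\nabla v)\cdot\nabla\phi=\int_\Omega(f(x,v)+hv^{q-1})\phi .
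\]
It is \emph{positive} if $v>0$ a.e.\ in $Q_T$. Its \emph{extinction time} is $T^*=\inf\{t\in[0,T]:v(t)\equiv0\}$, with $\inf\emptyset=\infty$.
\end{define}

A weak solution is continuous in time with values in $L^r(\Omega)$, $r<\infty$, and weakly continuous with values in $\W$. The solutions considered in \cite{AGW} are the positive ones.

After treating the $p(x)$-Laplacian in \cite{AGW0}, Arora, Giacomoni and Warnault proved in \cite[Theorem 1.1]{AGW} that \eqref{E} has a unique positive solution when $1<q<p_-$ and $v_0\in\M\cap\W$. They also assume that $\delta^{1-q}f(\cdot,\delta)$ is square integrable near $\partial\Omega$ (their condition $(f_2)$), and that $h$ lies above a nontrivial nonnegative function of $x$ (condition $(H_h)$). Under a Morawetz-type inequality $(A_3)$ they obtain $v\in C([0,T];\W)$. For solutions $v,w$ with data $(v_0,h)$ and $(w_0,\tilde h)$ they show that
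\begin{equation}\label{L2}
\|(v^q-w^q)^+(t)\|_{L^2}\le\|(v_0^q-w_0^q)^+\|_{L^2}+\int_0^t\|(h-\tilde h)^+\|_{L^2}\,ds .
\end{equation}
Related results are due to D\'iaz \cite{Diaz} for the $p$-Laplacian, to Giacomoni, Gouasmia and Mokrane \cite{GGM} for the fractional $p$-Laplacian, and to Gouasmia, Hajaiej and Bal \cite{GHB} for mixed operators. All of them rest on the Picone or D\'iaz--Saa inequality \cite{DS,GT,AGW0}, which requires $q\le p_-$. We know of no uniqueness theorem for this class of operators when $q>p_-$. Our main result covers every $q>1$ and uses none of $(f_2)$, $(H_h)$, $(A_3)$.

\begin{thm}\label{main}
Let $q>1$ and $v_0\in\M\cap\W$. Then \eqref{E} has a weak solution, and every weak solution belongs to $C([0,T];\W)$. Moreover:
\begin{itemize}
\item[(i)] All weak solutions have the same extinction time $T^*>0$ and coincide for $t\le\min\{T,T^*\}$. If $T'\le T$ and $T'<T^*$, there is $L\ge1$ such that
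\begin{equation}\label{cone}
L^{-1}\delta\le v\le L\delta\quad\mbox{in }Q_{T'}.
\end{equation}
\item[(ii)] Let $w$ be a weak solution with data $w_0\in\M\cap\W$ and $0\le\tilde h\in L^\infty(Q_T)$. Let $T'\le T$ be smaller than both extinction times. Then, for $t\le T'$,
\begin{equation}\label{L1}
\|(v^{2q-1}-w^{2q-1})^+(t)\|_{L^1}\le C\|(v_0^{2q-1}-w_0^{2q-1})^+\|_{L^1}+C\int_0^t\|(h-\tilde h)^+\|_{L^2}\,ds .
\end{equation}
The constant depends on $v,w,h,\tilde h$ only through the constants in \eqref{cone}, $\|h\|_{L^\infty}$ and $\|\tilde h\|_{L^\infty}$.
\item[(iii)] If $q<p_+$, then $T^*=\infty$. Thus the weak solution is unique and positive on the whole of $Q_T$. The same holds for any $q>1$ if there are $q_0\in(1,q]$, $c>0$ and a ball $B\Subset\Omega$ such that $p>q_0$ in $B$ and $f(x,s)\ge cs^{q_0-1}$ in $B\times(0,1)$.
\end{itemize}
\end{thm}

The range $q<p_+$ cannot be enlarged, whatever the operator and the initial datum.

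\begin{thm}\label{ext}
Let $q\ge p_+$ and $v_0\in\M\cap\W$. There are $\eps,T_1>0$, independent of $T$, such that for $f(x,s)=\eps s^{q-1}$ and $h=\eps$ every weak solution vanishes for $t\ge T_1$. In particular, there is no positive solution if $T>T_1$.
\end{thm}

These $f$ and $h$ satisfy all the hypotheses of \cite{AGW}. The last theorem determines the range of validity of \eqref{L2}. It also removes the condition $v_0\in\M$ for the exponents considered in \cite{AGW}.

\begin{thm}\label{contr}
\begin{itemize}
\item[(i)] If $q\le p_-$, any two positive weak solutions satisfy \eqref{L2}.
\item[(ii)] If $q<p(x)$ a.e., then \eqref{E} has exactly one positive weak solution for each nonnegative $v_0\in\W\cap L^\infty(\Omega)$, including $v_0=0$. It belongs to $C([0,T];\W)$.
\item[(iii)] If $q>p_-$, then for all $f$, $h$ and $\omega\ge0$ there are $v_0\ge w_0$ in $\M\cap\W$ whose solutions, with the same potential $h$, satisfy
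\[\|(v^q-w^q)^+(t)\|_{L^2}>e^{\omega t}\|v_0^q-w_0^q\|_{L^2}\quad\mbox{for all small }t>0.\]
\end{itemize}
\end{thm}

\begin{remark}
For $q>p_-$ we keep the hypothesis $v_0\in\M$ of \cite{AGW}. Theorem \ref{main} makes no claim of uniqueness after a finite extinction time.
\end{remark}

The proof of \eqref{L1} goes as follows. As a function of $v^{2q-1}$, the source has a one-sided Lipschitz constant of order $\delta^{1-2q}$. Outside the layer $\{\delta\le\theta t^{1/(2q)}\}$ this is at most $Ct^{1/(2q)-1}$, which is integrable in time. Inside the layer we show that $\nabla v$ is close to $(v/\delta)\nabla\delta$. The operator is then uniformly elliptic along the solutions, and Hardy's inequality absorbs the source.

The gradient estimate adapts two known ideas: Krylov's oscillation argument for $v/\delta$ \cite{Kr}, and the improvement of flatness near a nondegenerate profile \cite{Sa,Wa}. For the fast diffusion equation with the Laplacian, bounds like \eqref{cone} go back to \cite{DKV}, and much finer boundary regularity is proved in \cite{JX}. Interior gradient estimates for constant $p$ are given in \cite{BDGLS}.

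Section \ref{s2} contains the estimates for equations with a bounded right-hand side. Section \ref{s3} treats existence, uniqueness and regularity for \eqref{E}. Section \ref{s4} proves Theorem \ref{main}(iii) and Theorems \ref{ext} and \ref{contr}. Two comparison tools are collected in Appendix \ref{app}.

\section{Problem with bounded source related to D.N.E.}\label{s2}

From now on we set
\[
b=2q-2,\quad\beta(s)=\tfrac q{2q-1}|s|^bs,\quad\PP v=\partial_t\beta(v)-\nabla\cdot a(x,\nabla v),\quad m=\max\{2,p_+\}.
\]
For $L\ge1$, let $\mathcal S_L$ be the set of nonnegative functions $v$ which have the regularity required in Definition \ref{def} and satisfy $|\PP v|\le L$ in $Q_T$. Let $\mathcal S_L^*$ be the subset on which also $L^{-1}\delta\le v\le L\delta$. Constants in this section depend on $\Omega,a,p,q,L$ and on the number $K$ below, but not on $v$.

\subsection{Rescaled solutions}

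Let $v\in\mathcal S_L$ and $K\ge1$. Take numbers $0<r\le d\le1$ and $r/K\le\eps\le K$, a cylinder
\[
\mathcal C_r=(t_0-d^br^2,t_0)\times B_r(x_0)\subset Q_T,
\]
and a function $\ell\in C^2(B_r(x_0))$ with
\[
d/K\le\ell\le Kd,\qquad1/K\le|\nabla\ell|\le K,\qquad|D^2\ell|\le K.
\]
Put $P_\rho=(-\rho^2,0)\times B_\rho(0)$. For either sign, we call
\[
u(s,y)=\pm\frac{(v-\ell)(t_0+d^br^2s,\,x_0+ry)}{\eps r},\qquad(s,y)\in P_1,
\]
a \emph{rescaling} of $v$. It solves
\begin{equation}\label{resc}
\partial_s\mathcal B(y,u)-\nabla\cdot\mathbf a(y,\nabla u)=G,\qquad|G|\le Cr/\eps\le C,
\end{equation}
where, with $x=x_0+ry$, we have $G=\pm\frac r\eps(\PP v+\nabla\cdot a(x,\nabla\ell))$ and
\[
\mathcal B(y,z)=\pm\frac{\beta(\ell\pm\eps rz)-\beta(\ell)}{d^b\eps r},\qquad
\mathbf a(y,\eta)=\pm\frac{a(x,\nabla\ell\pm\eps\eta)-a(x,\nabla\ell)}{\eps}.
\]
Note that $\partial_z\mathcal B=q|(\ell\pm\eps rz)/d|^b$. Let $H(\tau)=(1+\eps\tau)^{p(x)-2}\tau^2$, the dependence on $x$ being understood. By \eqref{mon},
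\begin{equation}\label{str}
\mathbf a(y,\eta)\cdot\eta\ge cH(|\eta|),\qquad|\mathbf a(y,\eta)|\le CH(|\eta|)/|\eta|.
\end{equation}
For $\tau,\tau'>0$ and $0<\theta\le1$ we have
\begin{equation}\label{H}
c\tau^{\min\{2,p_-\}}-C\le H(\tau)\le C(1+\tau)^m,\qquad\frac{H(\tau)}\tau\,\tau'\le\theta H(\tau)+\theta^{1-m}H(\tau').
\end{equation}
The last inequality is clear if $\tau'\le\theta\tau$. Otherwise it holds because $H(\tau)/\tau$ is increasing and $H(\tau)/\tau^m$ is nonincreasing.

\begin{Lem}\label{DG}
For each $\sigma>0$ there is $\nu>0$ with the following property. If a rescaling satisfies $u\le1$ and $|\{u>0\}|\le\nu$, then $u\le\sigma$ in $P_{1/2}$.
\end{Lem}

\begin{proof}
We may assume $\sigma\le1/(2K^2)$. For $0\le k\le\sigma$ we have $(u-k)^+\partial_s\mathcal B(y,u)=\partial_s\Phi_k$, where
\[
\Phi_k=\int_k^{\max\{u,k\}}\partial_z\mathcal B(y,z)(z-k)\,dz .
\]
Suppose $u>k$. The affine function $z\mapsto\ell\pm\eps rz$ is at most $2Kd$ on $[k,u]$, is at least $d/(2K)$ at $z=k$, and equals $v\ge0$ at $z=u$. It is therefore at least $d/(4K)$ on the first half of $[k,u]$. Hence $\Phi_k$ is comparable to $((u-k)^+)^2$.

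Let $0\le\zeta\le1$ be smooth and vanish near the parabolic boundary of $P_\rho$. Test \eqref{resc} with $(u-k)^+\zeta^m$. Use \eqref{str}, and \eqref{H} with $\tau'=|\nabla\zeta|$ and $\theta$ a small multiple of $\zeta$. This gives
\begin{multline}\label{cac}
\sup_s\int_{B_\rho}((u-k)^+)^2\zeta^m+\iint_{P_\rho}H(|\nabla(u-k)^+|)\zeta^m\\
\le C\big(1+\|\nabla\zeta\|_\infty^m+\|\partial_s\zeta\|_\infty\big)\,|\{u>k\}\cap P_\rho| .
\end{multline}
We now run De Giorgi's iteration. Set $k_j=\sigma(1-2^{-j})$, $\rho_j=\frac12+2^{-j-1}$ and $Y_j=|\{u>k_j\}\cap P_{\rho_j}|$. Let $Z=(u-k_j)^+\zeta^m$, with a standard cutoff for $P_{\rho_j}$ equal to $1$ on $P_{\rho_{j+1}}$. By \eqref{cac} and \eqref{H}, both $\sup_s\int Z^2$ and $\iint|\nabla Z|$ are at most $C2^{mj}Y_j$. The H\"older and Sobolev inequalities yield
\[
(\sigma2^{-j-1})^{1+\frac2N}Y_{j+1}\le\iint Z^{1+\frac2N}\le C\Big(\sup_s\int Z^2\Big)^{\frac1N}\iint|\nabla Z|\le C(2^{mj}Y_j)^{1+\frac1N}.
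\]
Thus $Y_j\to0$ if $Y_0$ is small enough.
\end{proof}

\begin{Lem}\label{comp}
The rescalings for which $|u|\le1$ and $v\ge d/K$ in $\mathcal C_r$ form a relatively compact subset of $L^1(P_1)$. For each $\rho<1$, the functions $H(|\nabla u|)$, $\nabla u$ and $\mathbf a(y,\nabla u)$ are uniformly bounded in $L^1(P_\rho)$, $L^{\min\{2,p_-\}}(P_\rho)$ and $L^{m/(m-1)}(P_\rho)$, respectively.
\end{Lem}

\begin{proof}
Apply \eqref{cac} with $k=0$ to $u$ and to $-u$. The bounds follow, since \eqref{str} and \eqref{H} give $|\mathbf a|\le C(1+H)^{1-1/m}$. For $z$ between $0$ and $u$ we have $c\le\partial_z\mathcal B\le C$ and $|\nabla_y\mathcal B|\le Cr/d$. Hence $\mathcal B(y,u)$ is bounded in $L^1(-\rho^2,0;W^{1,1}(B_\rho))$. By \eqref{resc} and the Aubin--Lions--Simon theorem \cite{Si}, these functions are relatively compact in $L^1(P_\rho)$. As $\partial_z\mathcal B\ge c$, their time increments control those of $u$. The space increments of $u$ are controlled by $\nabla u$. The Kolmogorov--Riesz criterion and $|u|\le1$ finish the proof.
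\end{proof}

\subsection{Positivity}

\begin{pro}\label{pos}
Let $v\in\mathcal S_L$ satisfy $\PP v\ge0$, $v(0)\in\M$, and $v(t)\not\equiv0$ for all $t\in[0,T]$. Then $v\in\mathcal S^*_{L'}$ for some $L'$.
\end{pro}

\begin{proof}
Fix a ball $B\Subset\Omega$. Choose the barrier $\Psi_+$ of Lemma \ref{bar} so that $\PP\Psi_+\ge L$ outside $\overline B$, $\Psi_+\ge v(0)$, and $\Psi_+\ge\|v\|_{L^\infty}$ near $\overline B$. Lemma \ref{kato} in $\Omega\setminus\overline B$ gives $v\le\Psi_+\le C\delta$.

For the lower bound we first prove a claim: each $t_0\in[0,T]$ has a neighbourhood $I$ in $[0,T]$ such that $v$ is bounded below by a positive constant on $I\times B$, for some ball $B$.

Extend $v$ by $v(0)$ to $t<0$, and put $\kappa(x)=\int_0^T|\partial_t(v^q)|^2dt$. For a.e.\ $x$,
\[|v^q(t,x)-v^q(t_0,x)|^2\le\kappa(x)|t-t_0|.\]
Choose $c>0$ such that $S=\{v^q(t_0)>2c,\ \kappa<1/c\}$ has positive measure, and let $x_0\in\Omega$ be a density point of $S$. For small $r$ we have $v(t,x)>r$ whenever $x\in S$ and $|t-t_0|\le r^{2q}$. Consider the rescaling with sign $-$, top time $t_1=\min\{T,t_0+r^{2q}/8\}$, and
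\[d=r,\qquad\eps=1,\qquad\ell(x)=\tfrac18\big(7r+(x-x_0)\cdot e_1\big),\qquad K=8.\]
It satisfies $u\le1$, and $|\{u>0\}|\to0$ as $r\to0$. If $t_0=0$ the cylinder contains negative times. But $u<0$ at those times when $r$ is small, because $v(0)\in\M$, so \eqref{cac} remains true. Lemma \ref{DG} with $\sigma=1/4$ gives $v\ge r/2$ on $[t_1-r^{2q}/4,t_1]\times B_{r/2}(x_0)$. This proves the claim.

Suppose now that $v(t')\ge c'\delta$ for some $t'$ in the interval $I$ and some $c'>0$. Compare $v$ with a small barrier $\Psi_-$ from Lemma \ref{bar}, outside $\overline B_{r/4}(x_0)$. We obtain $v(t)\ge c''\delta$ for all $t\ge t'$ in $I$. Finitely many such intervals cover $[0,T]$, so the lower bound propagates from $0$ to $T$.
\end{proof}

\subsection{The gradient near the boundary}

For $\bar x\in\partial\Omega$ and $R^{2q}\le t_0\le T$, set $D_R=(t_0-R^{2q},t_0)\times(\Omega\cap B_{4R}(\bar x))$. We denote the inner unit normal by $\mathbf n$.

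\begin{Lem}\label{osc}
For each $\omega>0$ there are $\mu,R_0>0$ such that, for $v\in\mathcal S_L^*$ and $R\le R_0$,
\[
\osc_{D_R}\frac v\delta\ge\omega\quad\Longrightarrow\quad\osc_{D_{R/100}}\frac v\delta\le\osc_{D_R}\frac v\delta-\mu .
\]
\end{Lem}

\begin{proof}
Take any sequence of functions $v_n\in\mathcal S_L^*$ and sets $D_{R_n}$, with $R_n\to0$, on which the oscillation is at least $\omega$. It suffices to find a subsequence along which the oscillation drops by a fixed positive amount. We mostly omit the index $n$.

\textbf{Step 1: a gain in the interior.} Use the coordinates $t=t_0+R^{2q}s$ and $x=\bar x+R\mathbf n(\bar x)+Ry$, and let $E=(-\frac34,-\frac12)\times B_{1/2}(0)$. Put
\[U_n(s,y)=\pm(v-\lambda\delta)/R\ge0,\]
where either the sign is $+$ and $\lambda=\inf_{D_R}v/\delta$, or the sign is $-$ and $\lambda=\sup_{D_R}v/\delta$. For one of these choices $U_n\ge\omega/4$ on at least half of $E$. We may assume the choice does not depend on $n$.

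Apply Lemma \ref{comp} with $d=R$, $r=R/2$, $\eps=3L$ and $\ell=\lambda\delta$. A subsequence of $U_n$ converges in $L^1(E)$ to some $U\not\equiv0$. For some $c>0$, the set $\{U>c\}$ has a density point $(s_*,y_*)\in E$ with respect to the cylinders $(s_*,y_*)+P_\rho$. On such a cylinder, after a change of variables, $1-U_n/\rho\le1$ is the rescaling with sign $\mp$ and
\[d=R,\qquad r=\rho R,\qquad\eps=1,\qquad\ell=\lambda\delta\pm\rho R .\]
Here $K$ is independent of $n$ and of small $\rho$. Fix $\rho$ small and then take $n$ large. Lemma \ref{DG} applies with $\sigma=1/2$, and by continuity in time
\begin{equation}\label{gain}
U_n(s_*,\cdot)\ge\rho/2\quad\mbox{in }B_{\rho/2}(y_*).
\end{equation}

\textbf{Step 2: propagation to the boundary.} Let $x'\in\Omega\cap B_{4R/100}(\bar x)$. Let $O$ be the interior ball of radius $R$ tangent to $\partial\Omega$ at the point nearest to $x'$. For large $n$, uniformly in $x'$, we have $O\subset\Omega\cap B_{4R}(\bar x)$, and $O$ corresponds to $B_1(y')$ with $|y'|\le1/2$. Fix a smooth $\chi$ with $0\le\chi\le1$, $\chi(s_*)=0$ and $\chi=1$ on $[-\frac14,0]$. Define
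\begin{gather*}
y(s)=(1-\chi)y_*+\chi y',\qquad\varrho(s)=(1-\chi)\rho/2+\chi,\qquad\psi=\varrho(s)^2-|y-y(s)|^2,\\
\varphi=e^{-\Lambda(s+1)}(e^{\alpha\psi}-1),\qquad\Psi=\lambda\delta\pm\eta R\varphi .
\end{gather*}
The balls $\{\psi(s,\cdot)>0\}$ lie in $B_1(y')$, so $\psi\le2\delta/R$. After fixing $\alpha$ and $\Lambda$, we shall take $\eta>0$ so small that $\eta\varphi\le\rho/2$ and $\eta|\nabla\varphi|\le1/(2L)$ on $[s_*,0]\times B_1(y')$. Then $1/(2L)\le|\nabla\Psi|\le2L$, so $M=D_\xi a(x,\nabla\Psi)$ is uniformly elliptic and bounded. Where $\psi>0$ we also have $\delta/(2L)\le\Psi\le2L\delta$, so $\kappa=\beta'(\Psi/R)$ satisfies $c\psi^b\le\kappa\le C$. On this set
\[
\pm R(\PP\Psi-\PP v)\le\eta(\kappa\,\partial_s\varphi-M:D^2\varphi)+CR
\]
and
\[
\kappa\,\partial_s\varphi-M:D^2\varphi\le e^{\alpha\psi-\Lambda(s+1)}\big[C\alpha-c\alpha^2|y-y(s)|^2-c\Lambda\psi^b(1-e^{-\alpha\psi})\big].
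\]
The constants do not depend on $\alpha,\Lambda,\eta,n,x'$. Choose $\alpha$ so that the bracket is at most $-1$ when $|y-y(s)|\ge\rho/4$. At the other points $\psi\ge3\rho^2/16$, and a large $\Lambda$ has the same effect. Now fix $\eta$. For large $n$ we get $\pm(\PP\Psi-\PP v)\le0$ on $\{\psi>0\}$, a set which contains $\{\eta\varphi>U_n\}$.

We have $(\eta\varphi-U_n)^+\le\eta\varphi^+$, and $\varphi^+$ vanishes on $\partial B_1(y')$. So \eqref{gain} and Lemma \ref{kato} in $O$ give $U_n\ge\eta\varphi$ for $s\in[s_*,0]$. For $s\ge-1/4$, the value of $\psi$ at $x'$ is $1-(1-\delta(x')/R)^2\ge\delta(x')/R$. Whenever $x'$ is a Lebesgue point of $v(t)$, it follows that
\[\pm(v-\lambda\delta)(t,x')\ge\eta\alpha e^{-\Lambda}\delta(x').\]
Hence the oscillation drops by at least $\eta\alpha e^{-\Lambda}$.
\end{proof}

In the next lemma the cylinders $\mathcal C_r$ are formed with $d=\delta(x_0)\le1$ and $d^{2q}\le t_0\le T$.

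\begin{Lem}\label{flat}
There are $\vartheta,\eps_0\in(0,\frac14]$ and $C_0>0$ with the following property. Let $v\in\mathcal S_L^*$, $\eps\le\eps_0$ and $r\le\eps_0\min\{\eps,d\}$. Suppose that $|v-\ell|\le\eps r$ in $\mathcal C_r$, where $\ell=\ell(x)$ is affine and $1/(2L)\le|\nabla\ell|\le2L$. Then some affine $\ell'=\ell'(x)$ satisfies
\[
|v-\ell'|\le\tfrac12\eps\vartheta r\ \mbox{ in }\mathcal C_{\vartheta r},\qquad|\nabla\ell'-\nabla\ell|\le C_0\eps .
\]
\end{Lem}

\begin{proof}
Consider a sequence satisfying the hypotheses, with $\eps_n$, $r_n/\eps_n$ and $r_n/d_n$ tending to $0$. It suffices to obtain the conclusion along a subsequence, with $\vartheta$ and $C_0$ independent of the sequence. Let $u_n$ be the corresponding rescalings with sign $+$, so that $|u_n|\le1$.

\textbf{Step 1: the limit equation.} We have $G_n\to0$ uniformly. Along a subsequence, $\partial_z\mathcal B_n$ converges uniformly for $|z|\le1$ to a constant $\kappa\in[c,C]$. On any bounded set of $\eta$ and for large $n$, the matrices $D_\eta\mathbf a_n$ are elliptic and bounded with fixed constants, and $|\nabla_y\mathbf a_n|\le Cr_n/\eps_n$ by $(A_2)$. So we may assume that $\mathbf a_n(y,\eta)\to\mathbf a_\infty(\eta)$ locally uniformly, where $\mathbf a_\infty$ is Lipschitz and strongly monotone with fixed constants.

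By Lemma \ref{comp} we may also assume that $u_n\to u$ in every $L^k(P_1)$, $k<\infty$, and that $\nabla u_n\rightharpoonup\nabla u$ and $F_n=\mathbf a_n(y,\nabla u_n)\rightharpoonup F$ on $P_{3/4}$, in the spaces given there. On the sets $\{\eps_n|\nabla u_n|\le1\}$ both sequences are bounded in $L^2$, and the complements of these sets have measure tending to $0$. Thus $\nabla u$ and $F$ have $L^2(P_{3/4})$ norms at most $C$, and $\kappa\partial_su=\nabla\cdot F$.

Let $0\le\zeta\in C_c^\infty(P_{3/4})$. Testing \eqref{resc} with $u_n\zeta$, and the limit equation with $u\zeta$, gives
\[
\lim_n\iint\zeta F_n\cdot\nabla u_n=\iint\Big(\frac\kappa2u^2\partial_s\zeta-uF\cdot\nabla\zeta\Big)=\iint\zeta F\cdot\nabla u .
\]
For each constant vector $\eta$ we can therefore pass to the limit in
\[\iint\zeta\,(F_n-\mathbf a_n(y,\eta))\cdot(\nabla u_n-\eta)\ge0.\]
At almost every point we obtain $(F-\mathbf a_\infty(\eta))\cdot(\nabla u-\eta)\ge0$ for all $\eta$. Hence $F=\mathbf a_\infty(\nabla u)$.

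\textbf{Step 2: regularity of the limit.} The spatial difference quotients of $u$ are bounded in $L^2(P_{2/3})$. They solve linear uniformly parabolic equations in divergence form with bounded measurable coefficients. The De Giorgi--Nash--Moser theorem \cite[Chapter III]{LSU} bounds $\nabla u$ in $C^{\alpha/2,\alpha}(\overline{P_{1/2}})$ for some $\alpha>0$. By the equation, the mean of $u(s,\cdot)$ against a radial mollifier supported in $B_\rho$ then varies by at most $C\rho^{1+\alpha}$ for $s\in(-\rho^2,0)$. So there is an affine function $\pi(y)$ with
\[
|\pi(0)|+|\nabla\pi|\le C_0,\qquad|u-\pi|\le C_0\rho^{1+\alpha}\ \mbox{ in }P_\rho\quad(\rho\le\tfrac12),
\]
where $C_0$ and $\alpha$ do not depend on the sequence. Fix $\vartheta\le1/4$ such that $C_0(2\vartheta)^{1+\alpha}\le\vartheta/8$.

\textbf{Step 3: return to $u_n$.} Let $\ell_n'(x)=\ell_n(x)+\eps_nr_n\pi(y)$. On $P_{2\vartheta}$ the two functions
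\[\frac{\pm(u_n-\pi)-\vartheta/4}{1+C_0}\]
are at most $1$, and they are positive only on sets whose measure tends to $0$. After a change of variables they are rescalings, with radius $2\vartheta r_n$, parameter $(1+C_0)\eps_n/(2\vartheta)$ and affine functions $\ell_n'\pm\eps_nr_n\vartheta/4$. Lemma \ref{DG} with $\sigma=\vartheta/(4+4C_0)$ gives $|u_n-\pi|\le\vartheta/2$ in $P_\vartheta$ for large $n$. This is the assertion.
\end{proof}

\begin{thm}\label{grad}
For each $\eps\in(0,1/(2L)]$ there is $\theta>0$ such that every $v\in\mathcal S_L^*$ satisfies
\[
\Big|\nabla v-\frac v\delta\nabla\delta\Big|\le\eps\quad\mbox{a.e.\ in }\big\{(t,x)\in Q_T:\delta(x)\le\theta\min\{1,t^{1/(2q)}\}\big\}.
\]
\end{thm}

\begin{proof}
Set $\eps_1=\min\{\eps_0,\eps/(4C_0)\}$ and $\omega=\min\{\eps_0\eps_1/4,\eps/2\}$. Let $(t_0,x_0)$ lie in the stated region, with $x_0$ a Lebesgue point of $v(t_0)$ and of $\nabla v(t_0)$. Put $d=\delta(x_0)$ and let $\bar x$ be the nearest boundary point. If $\theta$ is small, at most $L/\mu+1$ applications of Lemma \ref{osc} give $\lambda\in[1/L,L]$ with $|v/\delta-\lambda|\le\omega$ in $D_d$.

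Let $r=\eps_0d$, and let $\ell_0$ be the first-order Taylor polynomial of $\lambda\delta$ at $x_0$. For small $\theta$ we have $r\le\eps_0\eps_1$ and
\[|v-\ell_0|\le2\omega d+Cr^2\le\eps_1r\quad\mbox{in }\mathcal C_r\subset D_d.\]
Iterating Lemma \ref{flat}, we find affine functions $\ell_j$ such that
\[
|v-\ell_j|\le2^{-j}\eps_1\vartheta^jr\ \mbox{ in }\mathcal C_{\vartheta^jr},\qquad|\nabla\ell_j-\lambda\nabla\delta(x_0)|\le2C_0\eps_1\le\eps/2 .
\]
The second bound keeps the slopes in the range required by the lemma. By continuity in time, the first bound holds at $t=t_0$. Mollifying $v(t_0)-\ell_j$ at scale $\vartheta^jr$ shows that $\nabla\ell_j\to\nabla v(t_0,x_0)$. Since $|v(t_0,x_0)/d-\lambda|\le\eps/2$, the theorem follows.
\end{proof}

\section{Parabolic problem for all exponents}\label{s3}

We write $\mathcal K(v)=\int_\Omega A(x,\nabla v)/p(x)\,dx$ and $F(x,s)=\int_0^{s^+}f(x,\sigma)\,d\sigma$. We shall use twice the elementary inequality
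\begin{equation}\label{el}
|\xi-\eta|^{p}\le\sigma(|\xi|+|\eta|)^{p}+\sigma^{-2}(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2\qquad(0<\sigma<1<p).
\end{equation}

\subsection{Existence of a weak solution}

We use the implicit scheme of \cite{AGW}. The energy estimate is taken from minimality, which is why neither Picone's inequality nor $(f_2)$ is needed.

\begin{pro}\label{exist}
Let $q>1$ and $0\le v_0\in\W\cap L^\infty(\Omega)$. Then \eqref{E} has a weak solution. Its norms in the spaces of Definition \ref{def} remain bounded when $v_0$ ranges over a bounded subset of $\W\cap L^\infty(\Omega)$.
\end{pro}

\begin{proof}
Divide $[0,T]$ into intervals of length $\tau$, and let $h^n$ be the mean of $h$ over the $n$-th interval. Let $v_n$ minimize
\[
\frac1{2q\tau}\int_\Omega\big(|v|^{2q}-2v_{n-1}^q(v^+)^q\big)+\mathcal K(v)-\int_\Omega F(x,v)-\frac1q\int_\Omega h^n(v^+)^q
\]
on $\W\cap L^{2q}(\Omega)$. A minimizer exists because $F(x,s)\le C(1+|s|^q)$ and this space embeds compactly in $L^q(\Omega)$. Comparison with $v_n^+$ shows that $v_n\ge0$. The Euler equation is
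\begin{equation}\label{scheme}
v_n^{q-1}\frac{v_n^q-v_{n-1}^q}\tau-\nabla\cdot a(x,\nabla v_n)=f(x,v_n)+h^nv_n^{q-1}.
\end{equation}
Set $M_n^q=\max\{1,\|v_0\|_{L^\infty}^q\}+n\tau(\|h\|_{L^\infty}+\max f(\cdot,1))$. Testing with $(v_n-M_n)^+$ and using $(f_1)$ gives $v_n\le M_n$ by induction. Next, compare $v_n$ with the competitor $v_{n-1}$. With $J(v)=\mathcal K(v)-\int_\Omega F(x,v)$, Young's inequality gives
\[
\frac1{4q\tau}\|v_n^q-v_{n-1}^q\|_{L^2}^2+J(v_n)\le J(v_{n-1})+\frac\tau q\|h^n\|_{L^2}^2 .
\]
Let $v_\tau$ be the piecewise constant interpolant of $(v_n)$, and $u_\tau$ the piecewise affine interpolant of $(v_n^q)$. By summation, $v_\tau$ and $u_\tau$ are bounded in $L^\infty(0,T;\W)\cap L^\infty(Q_T)$, and $\partial_tu_\tau$ is bounded in $L^2(Q_T)$.

Along a subsequence, $u_\tau\to v^q$ in $C([0,T];L^2(\Omega))$ for some $v\ge0$. Also $v_\tau\to v$ in $L^2(Q_T)$ and weakly$^*$ in $L^\infty(0,T;\W)$, and $\partial_tu_\tau\rightharpoonup\partial_t(v^q)$ in $L^2(Q_T)$. Testing \eqref{scheme} with $v_\tau-v$ gives
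\[\iint_{Q_T}(a(x,\nabla v_\tau)-a(x,\nabla v))\cdot\nabla(v_\tau-v)\to0.\]
By \eqref{mon} and \eqref{el}, $\nabla v_\tau\to\nabla v$ in $L^{p(x)}(Q_T)$. We can now pass to the limit in every term of \eqref{scheme}.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{main}(i) and (ii)]
Every weak solution has $T^*>0$ by continuity, and Proposition \ref{pos} gives \eqref{cone}. Once \eqref{L1} is proved, two solutions with the same data agree until one of them vanishes. By continuity they then have the same extinction time. So it remains to prove \eqref{L1}. We may assume that $T'=T$ and $v,w\in\mathcal S_L^*$. Set
\[
z=(v-w)^+,\qquad e=(h-\tilde h)^+,\qquad\mu=\int_0^1\beta'\Big(\sigma\frac v\delta+(1-\sigma)\frac w\delta\Big)d\sigma .
\]
Then $c\le\mu\le C$ and $(\beta(v)-\beta(w))^+=\delta^b\mu z$. On $\{v>w\}$, condition $(f_1)$ gives $f(x,v)-f(x,w)\le f(x,w)((v/w)^{q-1}-1)$. Therefore
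\begin{equation}\label{src}
\PP v-\PP w\le C\frac z\delta+C\delta^{q-1}e\quad\mbox{on }\{v>w\}.
\end{equation}
By Lemma \ref{kato}, $Y(t)=\int_\Omega\delta^b\mu z\,dx$ satisfies
\begin{equation}\label{Y}
Y(t)\le Y(0)+C\int_0^t\!\!\int_\Omega\frac z\delta+C\int_0^t\|e\|_{L^2}.
\end{equation}
We must estimate the middle term.

\textbf{Step 1: an energy estimate in the boundary layer.} Fix
\[\gamma=\min\Big\{\frac2{3b},\frac1{N+1}\Big\},\qquad n=2+\frac2\gamma.\]
Let $\eps\le1/(2L)$. For $\tau\in(0,T]$ set $R=\theta_1\tau^{1/(2q)}$. If $\theta_1\le1$ is small, depending on $\eps$ and $T$, Theorem \ref{grad} applies to $v$ and $w$ in $(\tau/4,\tau)\times\{\delta<2R\}$. In that region
\begin{equation}\label{ell}
\frac1{2L}\le|\nabla v|,\,|\nabla w|\le2L,\qquad|\nabla\mu|\le\frac{C\eps}\delta .
\end{equation}
Let $\bar x\in\partial\Omega$, and extend $z$ and $e$ by $0$ outside $\Omega$. Take a cutoff $\zeta$ which equals $1$ on $(\tau/2,\tau)\times B_R(\bar x)$ and vanishes for $t\le\tau/4$ and outside $B_{2R}(\bar x)$. We may require $|\nabla\zeta|\le C/R$ and $|\partial_t\zeta|\le C/\tau\le CR^{-b-2}$.

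Put $Z=z\zeta^n$. Test the difference of the two equations with $\mu z\zeta^{2n}$, which is Lipschitz in $x$ and vanishes on $\partial\Omega$. The time term is an exact derivative:
\[\mu z\,\partial_t(\beta(v)-\beta(w))=\tfrac12\partial_t(\delta^b\mu^2z^2).\]
By \eqref{mon} and \eqref{ell}, the integrand of the diffusion term is at least
\[c|\nabla z|^2\zeta^{2n}-Cz|\nabla z|\big(\eps\delta^{-1}\zeta^{2n}+R^{-1}\zeta^{2n-1}\big).\]
Using \eqref{src}, Young's inequality and $\delta\le2R$, we obtain
\[
\frac d{dt}\int\delta^b\mu^2Z^2+c\int|\nabla Z|^2\le C(\eps^2+R)\int\frac{Z^2}{\delta^2}+\frac C{R^2}\int z^2\zeta^{2n-2}+C\int e\,\delta^{b/2}Z .
\]
The constants are independent of $\eps$ and $\theta_1$. Recall Hardy's inequality $\|Z/\delta\|_{L^2}\le C\|\nabla Z\|_{L^2}$ in $H_0^1(\Omega)$. We fix $\eps$, and then $\theta_1$, so small that the first term on the right is absorbed. From now on constants may depend on $\theta_1$, but not on $\tau$ or $\bar x$. Integration over $(\tau/4,\tau)$ yields
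\begin{equation}\label{en}
\mathcal E:=\sup_t\int\delta^bZ^2+\iint|\nabla Z|^2\le\frac C{R^2}\iint z^2\zeta^{2n-2}+CI_e^2,
\end{equation}
where we use the notation
\[
I_e=\int_{\tau/4}^\tau\|e\|_{L^2(B_{2R}(\bar x))}\,dt,\qquad I_z=\int_{\tau/4}^\tau\int_{B_{2R}(\bar x)}\delta^bz .
\]

\textbf{Step 2: from $L^2$ to weighted $L^1$.} Write
\[
Z^{2+\gamma}\delta^{-b\gamma}=\delta^{1-3b\gamma/2}\,(\delta^bZ^2)^{\gamma/2}\,\frac Z\delta\,Z .
\]
The first factor is at most $(2R)^{1-3b\gamma/2}$. Apply H\"older's inequality in $x$ with exponents $2/\gamma$, $2$ and $2/(1-\gamma)$. Then use Hardy's inequality and the Sobolev inequality $\|Z\|_{L^{2/(1-\gamma)}}\le CR^{1-N\gamma/2}\|\nabla Z\|_{L^2}$. This gives
\[
\iint Z^{2+\gamma}\delta^{-b\gamma}\le CR^{2-(3b+N)\gamma/2}\,\mathcal E^{1+\gamma/2}.
\]
Since $z^2\zeta^{2n-2}=(\delta^bz)^{2/n}(Z^{2+\gamma}\delta^{-b\gamma})^{1-2/n}$, a second use of H\"older's inequality gives
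\[
\frac1{R^2}\iint z^2\zeta^{2n-2}\le C\big(R^{-4-3b-N}I_z^2\big)^{1/n}\mathcal E^{1-1/n}.
\]
As $\mathcal E$ is finite, \eqref{en} implies $\mathcal E\le CR^{-4-3b-N}I_z^2+CI_e^2$. Now $\tau$ is a fixed multiple of $R^{b+2}$. By the Cauchy--Schwarz and Hardy inequalities,
\begin{equation}\label{loc}
\int_{\tau/2}^\tau\int_{B_R(\bar x)\cap\Omega}\frac z\delta\le C(\tau R^N\mathcal E)^{1/2}\le CR^{-1-b}I_z+CR^{N/2}I_e .
\end{equation}

\textbf{Step 3: summation.} Take a maximal $R/2$-separated subset of $\partial\Omega$. It has at most $CR^{-N}$ points. The balls of radius $R$ about them cover $\{\delta<R/2\}$, and the doubled balls have bounded overlap. Sum \eqref{loc} over these points, using the Cauchy--Schwarz inequality for the terms in $e$. On $\{\delta\ge R/2\}$ we simply have $z/\delta\le CR^{-1-b}\delta^bz$. Since $R^{-1-b}$ is a fixed multiple of $\tau^{1/(2q)-1}$, we arrive at
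\[
\int_{\tau/2}^\tau\int_\Omega\frac z\delta\le C\int_{\tau/4}^\tau\big(s^{\frac1{2q}-1}Y(s)+\|e(s)\|_{L^2}\big)ds .
\]
Add these inequalities for $\tau=2^{-j}t$, $j\ge0$, and insert the result in \eqref{Y}:
\[
Y(t)\le Y(0)+C\int_0^t\|e\|_{L^2}\,ds+C\int_0^ts^{\frac1{2q}-1}Y(s)\,ds .
\]
The weight is integrable, so Gr\"onwall's lemma gives \eqref{L1}.
\end{proof}

\subsection{Regularity of weak solutions}

\begin{pro}\label{reg}
For any $q>1$, every weak solution belongs to $C([0,T];\W)$.
\end{pro}

\begin{proof}
The function $E(t)=\mathcal K(v(t))$ is bounded and lower semicontinuous. Put $k(t)=\|h(t)\|_{L^2}+\|\partial_t(v^q)(t)\|_{L^2}$, so that $k\in L^2(0,T)$. Let $I\subset[0,T]$ be a closed interval. We use the convexity of $\mathcal K$ and test the equation at time $t$ with $v(t)-v(s)$. For $X,X'\ge0$, both $X^{q-1}|X-X'|$ and $|X-X'|^q$ are at most $|X^q-(X')^q|$. Hence, for a.e.\ $t\in I$ and all $s\in I$,
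\[
E(t)-E(s)\le k(t)\|v^q(t)-v^q(s)\|_{L^2}+C\|v(t)-v(s)\|_{L^1}\le k(t)\int_Ik+C|I|^{\frac1{2q}} .
\]
Let $E_J$ be the mean of $E$ over an interval $J\subset I$ with $|J|\ge|I|/3$. Averaging in $t$ gives
\begin{equation}\label{mean}
E_J\le E(s)+\varpi(I)\quad\mbox{for all }s\in I,\qquad\varpi(I):=3\int_Ik^2+C|I|^{\frac1{2q}} .
\end{equation}
Given $t_1<t_2$, cut $(t_1,t_2)$ at the points $t_1+2^{-i}(t_2-t_1)$ and $t_2-2^{-i}(t_2-t_1)$, $i\ge1$. This produces consecutive intervals $J_j$, $j\in\mathbb Z$. By \eqref{mean}, $|E_{J_j}-E_{J_{j+1}}|\le\varpi(J_j\cup J_{j+1})$. By \eqref{mean} and lower semicontinuity, $E_{J_j}$ tends to $E(t_1)$ as $j\to-\infty$ and to $E(t_2)$ as $j\to\infty$. Summing over $j$ gives $|E(t_2)-E(t_1)|\le C\varpi([t_1,t_2])$. So $E$ is continuous.

Since $v$ is weakly continuous in $\W$, it follows that
\[E(t)-E(s)-\int_\Omega a(x,\nabla v(s))\cdot\nabla(v(t)-v(s))\to0\quad\mbox{as }t\to s.\]
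Integrating \eqref{mon} along segments bounds this quantity from below by
\[c\int_\Omega(|\nabla v(t)|+|\nabla v(s)|)^{p(x)-2}|\nabla v(t)-\nabla v(s)|^2.\]
Then \eqref{el} shows that $v(t)\to v(s)$ in $\W$.
\end{proof}

\section{Global behaviour}\label{s4}

\subsection{Positivity and extinction}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $B\Subset\Omega$ be a ball and let $q_0\in(1,q]$ satisfy $f(x,s)\ge cs^{q_0-1}$ in $B\times(0,1)$. By $(f_0)$ and $(f_1)$, this holds for every such ball when $q_0=q$. With a smaller $c$, the inequality extends to $s\le\|v\|_{L^\infty}$. Let $0\le\zeta\in C_c^\infty(B)$, $\zeta\not\equiv0$, and let $\chi:[0,\infty)\to[0,1]$ be Lipschitz and nonincreasing. By \eqref{cone}, $\phi=\chi(v)v^{1-q_0}\zeta^m$ is an admissible test function for $t<T^*$. Young's inequality gives
\[
a(x,\nabla v)\cdot\nabla\phi\le\chi(v)v^{-q_0}\big(C\zeta^{m-1}v|\nabla v|^{p(x)-1}-c\zeta^m|\nabla v|^{p(x)}\big)\le C\chi(v)v^{p(x)-q_0}.
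\]
Thus, for a.e.\ $t<\min\{T,T^*\}$,
\begin{equation}\label{grow}
\int_B\chi(v)v^{q-q_0}\partial_t(v^q)\zeta^m\ge c\int_B\chi(v)\zeta^m-C\int_B\chi(v)v^{p(x)-q_0}.
\end{equation}
The constants are independent of $\chi$, and depend on $v$ only through an upper bound for $\|v\|_{L^\infty}$.

Under either hypothesis of (iii) we can arrange that $p>q_0$ in $B$. Take $\chi=1$ and suppose that $T^*\le T$. The last integral in \eqref{grow} tends to $0$ as $t\uparrow T^*$. Hence the positive function $t\mapsto\int_Bv^{2q-q_0}\zeta^m$ is increasing just before $T^*$. This contradicts $v(T^*)=0$, and the proof of Theorem \ref{main} is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
Here $\PP v=2\eps v^{q-1}$. The function $\Psi(t)=(\max\{1,\|v_0\|^q_{L^\infty}\}+2\eps t)^{1/q}$ solves the same equation. On $\{v>\Psi\}$ we have $v^{q-1}-\Psi^{q-1}\le C(\beta(v)-\beta(\Psi))$. By Lemma \ref{kato} and Gr\"onwall's lemma, $v\le\Psi$. So $v\le M$ for $t\le1/(2\eps)$, with $M$ independent of $\eps$.

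For such $t$, set $V=v^{Nq}$, $y=\int_\Omega v^{(N+1)q}$ and $D=\int_\Omega v^{(N-1)q}|\nabla v|^{p(x)}$. Testing with $v^{(N-1)q+1}$ gives
\[
\frac{y'}{N+1}+cD\le2\eps\int_\Omega V .
\]
Since $p(x)\le q$, we have $(q-1)p(x)/(p(x)-1)\ge q$. As $v\le M$, Young's inequality gives $v^{q-1}|\nabla v|\le\sigma v^q+C_\sigma|\nabla v|^{p(x)}$ for every $\sigma>0$. Hence $\|\nabla V\|_{L^1}\le Nq(\sigma\|V\|_{L^1}+C_\sigma D)$. For small $\sigma$, the embedding $W_0^{1,1}(\Omega)\subset L^{1+1/N}(\Omega)$ yields
\[\int_\Omega V+y^{N/(N+1)}\le CD.\]
For small $\eps$ we deduce $y'\le-cy^{N/(N+1)}$, with $c$ independent of $\eps$. Thus $y(t)=0$ for $T_1\le t\le1/(2\eps)$, where $T_1$ is independent of $\eps$ and $T$. Take $\eps<1/(2T_1)$. Repeating the argument from the zero datum on the following intervals of length $1/(2\eps)$ shows that $y$ remains $0$.
\end{proof}

\subsection{Proof of Theorem \ref{contr}}

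\textbf{(i)} We follow the shift argument of \cite{AGW}, and check that it includes $q=p_-$. For $\theta>0$, convexity and homogeneity of $A$ give
\[\theta^{q-1}a(x,\xi)\cdot\eta\le\tfrac1pA(x,\eta)+\big(1-\tfrac1p\big)\theta^{\frac{(q-1)p}{p-1}}A(x,\xi),\qquad p=p(x).\]
Since $q\le p$, the weighted arithmetic-geometric mean inequality gives
\[q\big(1-\tfrac1p\big)\theta^{\frac{(q-1)p}{p-1}}\le(q-1)\theta^q+1-\tfrac qp.\]
Take $V=v+\eps$, $W=w+\eps$ and $\theta=W/V$. We obtain Picone's inequality
\[
a(x,\nabla V)\cdot\nabla\frac{W^q}{V^{q-1}}\le\frac qpA(x,\nabla W)+\Big(1-\frac qp\Big)A(x,\nabla V).
\]
Test the equations for $v$ and $w$ with $(V^q-W^q)^+V^{1-q}$ and $(V^q-W^q)^+W^{1-q}$, and subtract. The diffusion terms give a nonnegative contribution, by Picone's inequality and its version with $V$ and $W$ exchanged. The integrand containing $f$ is bounded above by $f(x,v)V$, and by $(f_1)$ its limit as $\eps\to0$ is nonpositive. As $v,w>0$ a.e., Fatou's lemma and dominated convergence show that $X=\|(v^q-w^q)^+\|_{L^2}$ satisfies
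\[X(t)^2\le X(0)^2+2\int_0^t\|(h-\tilde h)^+\|_{L^2}X\,ds.\]
This implies \eqref{L2}.

\medskip
\noindent\textbf{(ii)} Uniqueness follows from (i), and continuity from Proposition \ref{reg}. For existence, take $\phi_n\in C_c^\infty(\Omega)$ converging to $v_0$ in $\W$. Let $v_n$ be the solution with initial datum $\min\{\phi_n^+,\|v_0\|_{L^\infty}\}+\delta/n$. It does not become extinct, because $q<p_+$. By the bounds and the compactness argument of Proposition \ref{exist}, a subsequence converges a.e.\ to a weak solution $v$ with datum $v_0$.

Apply \eqref{grow} to $v_n$ with $q_0=q$, taking $\chi(0)=1$ and $\chi=0$ on $[\eps,\infty)$. The time integral of the left side is at most $C\eps^q$. Letting $n\to\infty$ gives
\[
c\iint_{\{v=0\}}\zeta^m\le C\eps^q+CT\int_B\eps^{p(x)-q}\,dx .
\]
The right side tends to $0$ with $\eps$. Since $B$ and $\zeta$ are arbitrary, $v$ is positive.

\medskip
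\noindent\textbf{(iii)} Choose a ball $B_{2\rho}\Subset\Omega$ on which $p_1\le p\le p_2$, with $p_2<\min\{q,p_1+1\}$. For $n>1/\rho$, let $w_0\in\M$ be Lipschitz and equal to $2+\sin(nx_1)$ in $B_{2\rho}$. Let $0\le\chi\le1$ equal $1$ in the concentric ball $B_\rho$, vanish outside $B_{\rho+1/n}$, and satisfy $|\nabla\chi|\le n$. Set
\[v_0=(1+\chi)w_0,\qquad\psi=v_0^q-w_0^q\ge0,\qquad j(t)=\int_\Omega(v^q-w^q)(t)\,\psi.\]
Test the two equations with $\psi v^{1-q}$ and $\psi w^{1-q}$. The terms in $h$ cancel, and for small $t$
\[
j'=\int_\Omega\Big(a(x,\nabla w)\cdot\nabla\frac\psi{w^{q-1}}-a(x,\nabla v)\cdot\nabla\frac\psi{v^{q-1}}\Big)+\int_\Omega\Big(\frac{f(x,v)}{v^{q-1}}-\frac{f(x,w)}{w^{q-1}}\Big)\psi .
\]
By \eqref{cone} and Proposition \ref{reg}, the right side is continuous up to $t=0$. At $t=0$ the first integrand equals $(2^q-1)(1-2^{p(x)-q})A(x,\nabla w_0)$ in $B_\rho$. In $B_{\rho+1/n}\setminus B_\rho$ it is $O(n^{p_2})$, and elsewhere it vanishes. The second integral and $j(0)=\|\psi\|^2_{L^2}$ are bounded independently of $n$. For large $n$, therefore,
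\[j'(0)\ge cn^{p_1}-Cn^{p_2-1}-C>\omega j(0).\]
It follows that $\|(v^q-w^q)^+(t)\|_{L^2}\ge j(t)/\|\psi\|_{L^2}>e^{\omega t}\|\psi\|_{L^2}$ for small $t>0$.\qed

\appendix
\section{Additional results}\label{app}

The first lemma is the classical Kato-type inequality for solutions whose time derivative is a function.

\begin{Lem}\label{kato}
Let $O\subset\Omega$ be open and let $I$ be a bounded interval. For $i=1,2$, let $v_i\in L^\infty(I;W^{1,p(x)}(O))\cap L^\infty(I\times O)$, with $\partial_t\beta(v_i)$ and $\PP v_i$ in $L^2(I\times O)$. If $(v_1-v_2)^+(t)\in W_0^{1,p(x)}(O)$ for a.e.\ $t$, then
\[
\frac d{dt}\int_O(\beta(v_1)-\beta(v_2))^+\le\int_{O\cap\{v_1>v_2\}}(\PP v_1-\PP v_2)\quad\mbox{a.e.\ in }I.
\]
\end{Lem}

\begin{proof}
Test the difference of the equations with $\min\{1,(v_1-v_2)^+/\sigma\}$. Drop the diffusion term, which is nonnegative by \eqref{mon}, and let $\sigma\to0$.
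\end{proof}

\begin{Lem}\label{bar}
Let $B\Subset\Omega$ be a ball and $M>0$. There are $\Psi_\pm\in C^2(\overline\Omega)\cap\M$ such that $\Psi_+\ge M\delta$ and $\Psi_-\le\delta/M$ in $\Omega$, while in $\Omega\setminus\overline B$ the functions $\PP\Psi_\pm$ are bounded and satisfy $\PP\Psi_+\ge M$ and $\PP\Psi_-\le0$.
\end{Lem}

\begin{proof}
By \cite[Lemma 1.1]{FI} there is $\psi\in C^2(\overline\Omega)$ which is positive in $\Omega$, vanishes on $\partial\Omega$, and has no critical point in $\overline\Omega\setminus B$. In particular $\psi\in\M$. Set $\Psi_\pm=G_\pm(\psi)$, where
\[G_\pm(0)=0,\qquad G_\pm'(s)=\exp(\pm\Lambda e^{-\alpha s}).\]
Then $G_\pm''=\mp\alpha|\ln G_\pm'|\,G_\pm'$. In $\Omega\setminus\overline B$, conditions $(A_1)$ and $(A_2)$ show that $\PP\Psi_\pm$ is bounded and that
\[
\pm\PP\Psi_\pm\ge(G_\pm')^{p(x)-1}\big(c\alpha|\ln G_\pm'|-C(1+|\ln G_\pm'|)\big),
\]
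with $c$ and $C$ independent of $\alpha$ and $\Lambda$. Fix $\alpha\ge(2C+1)/c$. For large $\Lambda$ we have $|\ln G'_\pm|\ge1$ on the range of $\psi$, and so $\pm\PP\Psi_\pm\ge(G_\pm')^{p(x)-1}$. As $\Lambda\to\infty$, $G_+'\to\infty$ and $G_-'\to0$ uniformly on that range. A large $\Lambda$ therefore gives all the required inequalities.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ALP} R. Anttila, P. Lindqvist and M. Parviainen, {\it Uniqueness of sign-changing solutions to Trudinger's equation}, arXiv:2602.04748.
\bibitem{AP} R. Anttila and M. Parviainen, {\it Uniqueness and comparison principle for Trudinger's parabolic equation with H\"older continuous boundary values}, arXiv:2610.37835.
\bibitem{AGW0} R. Arora, J. Giacomoni and G. Warnault, {\it A Picone identity for variable exponent operators and applications}, Adv. Nonlinear Anal., {\bf 9} (2020), 327--360.
\bibitem{AGW} R. Arora, J. Giacomoni and G. Warnault, {\it Doubly nonlinear equation involving $p(x)$-homogeneous operators: local existence, uniqueness and global behaviour}, J. Math. Anal. Appl., {\bf 487} (2020), 124009.
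\bibitem{BDGLS} V. B\"ogelein, F. Duzaar, U. Gianazza, N. Liao and C. Scheven, {\it H\"older continuity of the gradient of solutions to doubly non-linear parabolic equations}, arXiv:2305.08539.
\bibitem{Diaz} J. I. D\'iaz, {\it New applications of monotonicity methods to a class of non-monotone parabolic quasilinear sub-homogeneous problems}, Pure Appl. Funct. Anal., {\bf 5} (2020).
\bibitem{DS} J. I. D\'iaz and J. E. Saa, {\it Existence et unicit\'e de solutions positives pour certaines \'equations elliptiques quasilin\'eaires}, C. R. Acad. Sci. Paris S\'er. I, {\bf 305} (1987), 521--524.
\bibitem{DKV} E. DiBenedetto, Y. C. Kwong and V. Vespri, {\it Local space-analyticity of solutions of certain singular parabolic equations}, Indiana Univ. Math. J., {\bf 40} (1991), 741--765.
\bibitem{DHHR} L. Diening, P. Harjulehto, P. H\"ast\"o and M. R\r u\v zi\v cka, Lebesgue and Sobolev Spaces with Variable Exponents, Springer, 2011.
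\bibitem{FI} A. V. Fursikov and O. Yu. Imanuvilov, Controllability of Evolution Equations, Lecture Notes Series 34, Seoul National University, 1996.
\bibitem{GGM} J. Giacomoni, A. Gouasmia and A. Mokrane, {\it Existence and global behavior of weak solutions to a doubly nonlinear evolution fractional $p$-Laplacian equation}, Electron. J. Differential Equations, {\bf 2021} (2021), no. 09, 1--37.
\bibitem{GT} J. Giacomoni and P. Tak\'a\v c, {\it A $p(x)$-version of Diaz-Saa inequality and some applications}, arXiv:1711.04286.
\bibitem{GHB} A. Gouasmia, H. Hajaiej and K. Bal, {\it Local existence, uniqueness, regularity, and global behavior of evolution equations involving mixed local and nonlocal operators}, arXiv:2604.03931.
\bibitem{JX} T. Jin and J. Xiong, {\it Optimal boundary regularity for fast diffusion equations in bounded domains}, arXiv:1910.05160.
\bibitem{Kr} N. V. Krylov, {\it Boundedly inhomogeneous elliptic and parabolic equations in a domain}, Izv. Akad. Nauk SSSR Ser. Mat., {\bf 47} (1983), 75--108.
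\bibitem{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov and N. N. Ural'ceva, Linear and Quasilinear Equations of Parabolic Type, Amer. Math. Soc., 1968.
\bibitem{Otto} F. Otto, {\it $L^1$-contraction and uniqueness for quasilinear elliptic-parabolic equations}, J. Differential Equations, {\bf 131} (1996), 20--38.
\bibitem{Sa} O. Savin, {\it Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations, {\bf 32} (2007), 557--578.
\bibitem{Si} J. Simon, {\it Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl., {\bf 146} (1987), 65--96.
\bibitem{Wa} Y. Wang, {\it Small perturbation solutions for parabolic equations}, Indiana Univ. Math. J., {\bf 62} (2013), 671--697.
\end{thebibliography}
\end{document}
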